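\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bfm}{\mathbf{m}}

\numberwithin{equation}{section}

\begin{document}

\title[Specht modules and their complexity]
{\bf Specht modules and their complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20C30; Secondary 20G10, 20J06}

\begin{abstract}
In characteristic $p$, the complexity of the Specht module $S^\lambda$ is at most the $p$-weight $w$ of $\lambda$. The Georgia VIGRE Algebra Group conjectured in 2004 that it equals $w$ unless the diagram of $\lambda$ is built from $p\times p$ squares. We prove that in characteristic two the complexity is $w$ for every $2$-regular partition. In any characteristic we prove that it is $w$ when consecutive parts of $\lambda$ differ by at least $p-1$, and when some component of the $p$-quotient of $\lambda$ is empty. Hence the conjecture holds for all partitions with fewer than $p$ parts, and for almost all partitions with any bounded number of parts. The proofs turn the question into one about Frobenius twists of modules for the general linear group, which is then answered on the abacus.
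\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite group and let $k$ be an algebraically closed field of characteristic $p>0$. Following Alperin \cite{Alperin}, the \emph{complexity} $c_\Gamma(M)$ of a $k\Gamma$-module $M$ is the polynomial growth rate of its minimal projective resolution. It equals the dimension of the support variety of $M$. For a module in a given block it is at most the $p$-rank of a defect group. Lower bounds are harder to obtain, especially when the dimension of $M$ is divisible by a large power of $p$. We refer to \cite[Chapter 5]{Benson} for the general theory.

For the symmetric group $\Sigma_n$, the complexities of the Young modules and of the completely splittable simple modules were found by Hemmer and Nakano \cite{HN}. They also showed that complexity can be read off from the cohomology of Young subgroups. Cohen, Hemmer and Nakano \cite{CHN} used this to determine the complexity of the Lie module.

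This paper concerns the Specht modules $S^\lambda$, for which the problem is open. A partition $\lambda$ of $n$ has a $p$-core, obtained by removing rim hooks of length $p$ for as long as possible. The number $w$ of hooks removed is the \emph{$p$-weight} of $\lambda$, and the removals are recorded by the \emph{$p$-quotient}, a $p$-tuple of partitions of total size $w$ \cite[Section 2.7]{JK}. The defect groups of the block of $S^\lambda$ have $p$-rank $w$, so $c_{\Sigma_n}(S^\lambda)\le w$. Say that $\lambda$ is $p\times p$ if all parts of $\lambda$ and of its conjugate $\lambda'$ are divisible by $p$.

In 2004 the VIGRE Algebra Group at the University of Georgia conjectured that $c_{\Sigma_n}(S^\lambda)=w$ exactly when $\lambda$ is not $p\times p$ (see \cite[Conjecture 1.2]{Hemmer}). Hemmer \cite{Hemmer} proved that the complexity does drop for $p\times p$ partitions. That half requires $p$ to be odd, since a Klein four-group acts trivially on $S^{(2,2)}$. The other half, the lower bound, makes sense for every $p$ and is posed as a problem in \cite[Section 6]{HemmerSurvey}. Lim verified it for $w<p$ and for certain partitions of multiples of $p$ \cite{LimVar}, for hook partitions \cite{LimHook}, and for Specht modules with abelian vertices when $p$ is odd or $\lambda$ is $2$-regular \cite{LimAb}. Danz and Lim \cite{DL} verified it for simple Specht modules in odd characteristic.

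We prove that $c_{\Sigma_n}(S^\lambda)=w$ whenever $\lambda$ or $\lambda'$ satisfies one of the following conditions (Corollary~\ref{cor:main}).
\begin{itemize}
\item[(a)] Consecutive nonzero parts differ by at least $p-1$.
\item[(b)] $p=2$, and there is no $i$ such that $\lambda_i=\lambda_{i+1}$ is positive and even and $(\lambda_i,\lambda_{i+1},\dots)$ has empty $2$-core.
\item[(c)] Some component of the $p$-quotient is empty.
\end{itemize}
For $p=2$, condition (a) says that $\lambda$ is $2$-regular. So in characteristic two the conjecture holds for all the Specht modules that label the simple modules, in every block. For any $p$, condition (a) holds for almost all partitions with a bounded number of parts, and (c) holds for all partitions with fewer than $p$ parts. We do not prove the conjecture in full; see Remark~\ref{rem:open}.

Our strategy is to move the problem to the general linear group. In Section~\ref{sec:pcomplex} we invert the coordinates on the rank variety of $S^\lambda$. The resulting family of nilpotent operators has a limit point which is invisible in the rank variety itself. In Section~\ref{sec:abacus} we compute the cohomology of the limit operator in terms of bead moves on the abacus, using ideas of Troesch \cite{Troesch}, Cha{\l}upnik \cite{Chalupnik} and Lascoux, Leclerc and Thibon \cite{LLT}. In Section~\ref{sec:computation} we deform one of these cohomology classes to the generic point, which gives (a) and (b). Case (c) is treated in Section~\ref{sec:young}. There, as in \cite{CHN}, we estimate the growth of the cohomology of a Young subgroup.

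\section{Complexity: An interpretation via $p$-complexes}\label{sec:pcomplex}

Throughout the paper $\lambda$ is a partition of $n$ with $p$-core $\kappa$ and $p$-weight $w\ge1$. Put $r=|\kappa|$, so that $n=r+pw$. For $1\le i\le w$ let $g_i$ be the $p$-cycle $(r+(i-1)p+1,\dots,r+ip)$, and let $E=\langle g_1,\dots,g_w\rangle$. Then
\begin{equation}\label{eq:bounds}
c_E(S^\lambda)\le c_{\Sigma_n}(S^\lambda)\le w .
\end{equation}

If $\xi$ is an operator with $\xi^p=0$ on a vector space, we say that the space is \emph{free over} $\xi$ if it is a free $k[\xi]/(\xi^p)$-module. This holds if and only if $\ker\xi=\im\xi^{p-1}$. The \emph{rank variety} of $S^\lambda$ is the set of $\alpha\in k^w$ such that $S^\lambda$ is not free over $\sum_i\alpha_i(g_i-1)$. It is closed, and its dimension is $c_E(S^\lambda)$ \cite{Carlson}. We need the following standard fact; see \cite[Section 4]{Carlson}, or apply \cite[Proposition 2.2]{FP} repeatedly.

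\begin{lem}\label{lem:radical}
Let $J$ be the maximal ideal of $k[\xi_1,\dots,\xi_m]/(\xi_1^p,\dots,\xi_m^p)$, and let $\xi,\xi'\in J$ be congruent modulo $J^2$. A finite-dimensional module for this algebra is free over $\xi$ if and only if it is free over $\xi'$.
\end{lem}

Let $V$ be a vector space of dimension $N\ge n$, let $G=\GL(V)$, and put $Q=V^{\otimes r}$. We write $\Delta(\mu)$ and $\nabla(\mu)$ for the Weyl module and the induced module of highest weight $\mu$. Recall from \cite[Chapter II.4]{Jantzen} that $\Ext_G^j(\Delta(\lambda),\nabla(\mu))$ is $k$ if $j=0$ and $\mu=\lambda$, and is zero otherwise. Recall also that tensor products of symmetric and exterior powers of $V$, and their direct summands, have good filtrations. James's kernel intersection theorem \cite[Corollary 17.18]{James} identifies $S^\lambda$ with the space of highest weight vectors of weight $\lambda$ in $V^{\otimes n}$. That is,
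\begin{equation}\label{eq:specht}
S^\lambda\cong\Hom_G\big(\Delta(\lambda),Q\otimes(V^{\otimes p})^{\otimes w}\big).
\end{equation}

For a vector space $W$ define
$$F(W)=\Hom_G\big(\Delta(\lambda),Q\otimes\Lambda^{pw}(V\otimes W)\big).$$
Suppose $\xi$ is an endomorphism of $W$ with $\xi^p=0$. The truncated exponential $\epsilon\mapsto\exp(\epsilon\xi)$ is then an action of the additive group on $W$. Write
$$F(\exp(\epsilon\xi))=\sum_{j\ge0}\epsilon^j\,\xi^{[j]} .$$
The operators $\xi^{[j]}$ on $F(W)$ satisfy $\xi^{[i]}\xi^{[j]}=\binom{i+j}{i}\xi^{[i+j]}$. In particular $(\xi^{[j]})^p=0$ for $j>0$. Commuting endomorphisms of $W$ give commuting operators.

Let $A=k[t]/(t^p)$. On $A^w$ let $t_i$ be multiplication by $t$ on the $i$th summand and zero on the others, so that $t=\sum_it_i$. The part of $F(A^w)$ of degree $p$ in each summand is
$$M=\Hom_G\big(\Delta(\lambda),Q\otimes\Lambda^p(V\otimes A)^{\otimes w}\big).$$
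It is a direct summand of $F(A^w)$, compatibly with all the operators $t_i^{[j]}$. For $b\in k^w$ consider the operator
$$D_b=t^{[1]}+\Big(\sum_i b_it_i\Big)^{[p]}$$
on $M$. It satisfies $D_b^p=0$.

\begin{thm}\label{thm:inversion}
Let $\alpha,b\in(k^\times)^w$ satisfy $b_i^p=\alpha_i^{1-p}$ for all $i$. Then $S^\lambda$ is free over $\sum_i\alpha_i(g_i-1)$ if and only if $M$ is free over $D_b$. In particular, if $M$ fails to be free over $D_b$ for all $b$ in a nonempty open subset of $k^w$, then $c_E(S^\lambda)=w$.
\end{thm}

\begin{proof}
Let $g_i$ act on $A^w$ as $\exp(t_i)$. This makes $M$ a $kE$-module. The elements $\exp(jt)$ with $0\le j<p$ form a basis of $A$, which gives
$$\Lambda^p(V\otimes A)=\bigoplus_{n_0+\dots+n_{p-1}=p}\Lambda^{n_0}V\otimes\dots\otimes\Lambda^{n_{p-1}}V .$$
The operator $\exp(t)$ rotates the indices. It fixes the summand $V^{\otimes p}$, on which it acts as a $p$-cycle since $(-1)^{p-1}=1$ in $k$. It permutes the other summands freely. By \eqref{eq:specht}, $M$ is therefore the direct sum of $S^\lambda$ and modules induced from the subgroups $\langle g_j:j\ne i\rangle$. As all $\alpha_i$ are nonzero, these induced modules are free over $\sum_i\alpha_i(g_i-1)$. So $S^\lambda$ is free over this element if and only if $M$ is.

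Put $X_i=t_i^{[1]}$ and $Z_i=t_i^{[p]}$. These $2w$ operators make $M$ a module over an algebra as in Lemma~\ref{lem:radical}. On $M$ we have $t_i^{[j]}=0$ for $j\ge p^2$, and $t_i^{[j+pj']}=X_i^jZ_i^{j'}/(j!\,j'!)$ for $0\le j,j'<p$. Also $\exp(\epsilon\sum_ib_it_i)=\prod_i\exp(\epsilon b_it_i)$. Hence, modulo $J^2$,
$$\sum_i\alpha_i(g_i-1)\equiv\sum_i\alpha_i(X_i+Z_i),\qquad D_b\equiv\sum_i(X_i+b_i^pZ_i).$$
The substitution $t\mapsto\alpha_it$ in the $i$th copy of $A$ induces an automorphism of $M$. It conjugates $X_i$ to $\alpha_iX_i$ and $Z_i$ to $\alpha_i^pZ_i$. Since $b_i^p\alpha_i^p=\alpha_i$, the two right-hand sides above are conjugate. Lemma~\ref{lem:radical} now gives the first assertion. Under the hypothesis of the second, the rank variety is dense in $k^w$, so it has dimension $w$.
\end{proof}

The operator $D_b$ is also defined at $b=0$, which corresponds to letting every $\alpha_i$ tend to infinity. We study this limit next.

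\section{Frobenius twists: An interpretation via the abacus}\label{sec:abacus}

For a weight $\eta\in\mathbb Z^N$ put $\beta(\eta)=(\eta_i+N-i)_{1\le i\le N}$. We draw a partition $\mu$ as a set of $N$ beads at the positions $\beta(\mu)$. A \emph{runner} is a residue class of positions modulo $p$. The core of $\mu$ is obtained by sliding the beads to the lowest nonnegative positions on their runners, without changing their order on any runner.

This matches the beads of $\kappa$ with those of $\lambda$. For a bead $x$, let $a(x)$ be its position in $\kappa$ and $z(x)$ its position in $\lambda$. Then
$$z(x)=a(x)+p\,w(x),$$
where the \emph{weight} $w(x)$ is the number of empty nonnegative positions below $z(x)$ on its runner. The weights of the beads on one runner are the parts of one component of the $p$-quotient. Let $\ell$ be the number of pairs of beads whose order in $\kappa$ is opposite to their order in $\lambda$.

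For a $G$-module $L$, with Frobenius twist $L^{(1)}$, put
$$\cE^j(L)=\Ext_G^j\big(\Delta(\lambda),Q\otimes L^{(1)}\big).$$
Let $B$ be the Borel subgroup of $G$ corresponding to the negative roots.

\begin{lem}\label{lem:vanishing}
For every finite-dimensional $G$-module $L$ we have $\cE^j(L)=0$ for $j<\ell$. Consequently $\cE^\ell$ takes injective maps to injective maps.
\end{lem}

\begin{proof}
For a weight $\eta$, regard $\beta(\eta)$ modulo $p$ as a word of length $N$. Let $d(\eta)$ be the least number of adjacent transpositions that turn this word into the word of $\lambda$, with $d(\eta)=\infty$ if this is impossible. A shortest sequence of transpositions never exchanges equal letters, so $d(\kappa)=\ell$. We claim that
\begin{equation}\label{eq:Bvanishing}
\Ext_B^j(\Delta(\lambda),\eta)\ne0\quad\text{implies}\quad d(\eta)\le j .
\end{equation}

We use induction on $j$, the case $j<0$ being empty. If $\eta$ is dominant, the group is $\Ext^j_G(\Delta(\lambda),\nabla(\eta))$, so $\eta=\lambda$ and the claim holds. Otherwise choose $i$ with $\eta_i<\eta_{i+1}$, and let $P\supset B$ be the corresponding minimal parabolic subgroup. By \cite[II.5.2]{Jantzen}, the only derived functor of $\Ind_B^P$ that can be nonzero on $\eta$ is $L'=R^1\Ind_B^P\eta$, and this is a module for the Levi factor of $P$. Thus $\Ext_B^j(\Delta(\lambda),\eta)\cong\Ext_P^{j-1}(\Delta(\lambda),L')$.

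Take a minimal injective resolution of $L'$ over the Levi factor. Its terms are filtered by modules $\Ind_B^P\eta'$ with $\eta'_i\ge\eta'_{i+1}$. By the linkage principle, the word of each such $\eta'$ is that of $\eta$, possibly with the letters in places $i$ and $i+1$ exchanged. For one of these weights, and some $j'\le j-1$,
$$\Ext_B^{j'}(\Delta(\lambda),\eta')\cong\Ext_P^{j'}(\Delta(\lambda),\Ind_B^P\eta')\ne0 .$$
Hence $d(\eta)\le d(\eta')+1\le j$, proving \eqref{eq:Bvanishing}.

The module $Q$ is filtered by modules $\nabla(\mu)$ with $|\mu|=r$, and
$$\Ext_G^j(\Delta(\lambda),\nabla(\mu)\otimes L^{(1)})\cong\Ext_B^j(\Delta(\lambda),\mu\otimes L^{(1)}).$$
Every weight of $\mu\otimes L^{(1)}$ has the same word as $\mu$. If $d(\mu)$ is finite then $\mu$ has core $\kappa$, so $\mu=\kappa$ and $d(\mu)=\ell$. The lemma follows from \eqref{eq:Bvanishing}.
\end{proof}

An \emph{$m$-move} $\mu\to\nu$ consists of choosing $m$ beads of $\mu$ and advancing each by $p$, simultaneously, so that the resulting positions are distinct. A \emph{crossing} of the move is a pair consisting of a moving bead and a stationary bead that it jumps over.

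\begin{lem}\label{lem:pieri}
In the derived category of $G$-modules, $\nabla(\mu)\otimes(\Lambda^mV)^{(1)}$ is an iterated extension of objects $\nabla(\nu)[-j]$. There is one such object for each $m$-move $\mu\to\nu$, and $j$ is the number of crossings of the move.
\end{lem}

\begin{proof}
The module is $R\Ind_B^G(\mu\otimes(\Lambda^mV)^{(1)})$. So it is an iterated extension of the objects $R\Ind_B^G\eta$, where $\beta=\beta(\eta)$ is obtained by adding $p$ to $m$ entries of $\beta(\mu)$. Note that $\beta_{i'}-\beta_i<p$ whenever $i<i'$.

We use two facts from \cite[II.5.2--5.4]{Jantzen}. If $\beta_i=\beta_{i+1}$, then $R\Ind_B^G\eta=0$. If $0<\beta_{i+1}-\beta_i<p$, and $\eta'$ is the weight obtained by exchanging these two entries, then $R\Ind_B^G\eta\cong(R\Ind_B^G\eta')[-1]$. Sort $\beta$ into decreasing order by such exchanges. The result is zero if $\beta$ has a repeated entry. Otherwise it is $\nabla(\nu)[-j]$, where $j$ is the number of pairs $i<i'$ with $\beta_i<\beta_{i'}$. These pairs are the crossings.
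\end{proof}

A \emph{schedule} is a sequence of moves, made at times $\tau=0,1,2,\dots$, that takes $\kappa$ to $\lambda$. Empty moves are allowed. Beads on the same runner never change order, so in any schedule the bead $x$ travels from $a(x)$ to $z(x)$ in $w(x)$ steps. The \emph{type} of a schedule is $\bfm=(m_0,m_1,\dots)$, where $m_\tau$ beads move at time $\tau$. Put $\Lambda^\bfm V=\bigotimes_\tau\Lambda^{m_\tau}V$.

Call a crossing \emph{false} if $y$ jumps over $x$ although $z(y)<z(x)$. The crossings between two given beads alternate in direction. So a schedule with $s$ false crossings has exactly $\ell+2s$ crossings.

\begin{thm}\label{thm:ext}
Let $\bfm$ be a sequence of nonnegative integers with sum $w$. The space $\cE^j(\Lambda^\bfm V)$ is nonzero if and only if $j=\ell+2s$ and there is a schedule of type $\bfm$ with $s$ false crossings.
\end{thm}

\begin{proof}
Filter $Q$ by modules $\nabla(\mu)$, among which $\nabla(\kappa)$ occurs, and apply Lemma~\ref{lem:pieri} once for each $m_\tau$. The only pieces seen by $\Ext_G^\bullet(\Delta(\lambda),-)$ come from sequences of moves ending at $\lambda$. Such a sequence starts at $\kappa$, since moves preserve the core. Each of these pieces contributes one dimension, in degree $\ell+2s$. All these degrees have the same parity, so the connecting maps vanish.
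\end{proof}

\begin{rem}
A schedule is a ribbon tableau of the conjugate shape, and up to normalization $s$ is the spin statistic of Lascoux, Leclerc and Thibon \cite{LLT}. Extension groups of the kind in Theorem~\ref{thm:ext} were described in terms of $p$-quotients by Cha{\l}upnik \cite{Chalupnik}. The next lemma is the exterior analogue of Troesch's resolution of twisted symmetric powers \cite{Troesch}; see also \cite{Touze}.
\end{rem}

For a vector space $U$, grade $\Lambda(U\otimes A)$ by the degree in $t$, and let $X$ be the derivation extending multiplication by $t$. On $F(U\otimes A)$ the corresponding operator is $t^{[1]}$, which we also denote by $X$. It has degree one and $X^p=0$. For any graded space $C$ with such an operator put
$$H^d(C)=(\ker X/\im X^{p-1})_d,\qquad K^d(C)=(\ker X^{p-1}/\im X)_d .$$
For $u\in U$ let $\omega(u)=u\wedge ut\wedge\dots\wedge ut^{p-1}$.

\begin{lem}\label{lem:troesch}
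For $C=\Lambda^{pw}(U\otimes A)$, the spaces $H^d(C)$ and $K^d(C)$ vanish unless $d=d_0:=w\binom p2$. In degree $d_0$ both are naturally isomorphic to $(\Lambda^wU)^{(1)}$, by $u_1\wedge\dots\wedge u_w\mapsto\omega(u_1)\wedge\dots\wedge\omega(u_w)$.
\end{lem}

\begin{proof}
A basis of $U$ writes $C$ as a direct sum of tensor products of modules $\Lambda^jA$ over the Hopf algebra $k[X]/(X^p)$. For $0<j<p$ the module $\Lambda^jA$ is a summand of $A^{\otimes j}$, so it is free. For $j=0$ and $j=p$ it is trivial. Thus $C$ is the sum of a free module and a trivial module, and the latter has a basis of products of elements $\omega(u)$ with $u$ in the basis of $U$.

It remains to see that the stated map is well defined. In $\Lambda(U\otimes A)$ the space $\ker X$ is a subalgebra, and $\im X^{p-1}$ is an ideal of it. We have $\omega(u)\wedge\omega(u)=0$, and $\omega(cu)=c^p\omega(u)$ for $c\in k$. If $u$ and $u'$ are independent, then $\omega(u+u')-\omega(u)-\omega(u')$ is killed by $X$ and lies in the free module $\bigoplus_{0<j<p}\Lambda^j(uA)\otimes\Lambda^{p-j}(u'A)$. So it lies in $\im X^{p-1}$, as required.
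\end{proof}

\begin{thm}\label{thm:limit}
There are integers $d_1$ and $e_1$, depending only on $\lambda$ and satisfying $d_1-p+2\le e_1\le d_1$, with the following property. For $s\ge0$ there are isomorphisms, natural in $U$,
$$H^{d_1+ps}(F(U\otimes A))\cong\cE^{\ell+2s}\big(\Lambda^w(V\otimes U)\big)\cong K^{e_1+ps}(F(U\otimes A)).$$
In all other degrees $H$ and $K$ vanish on $F(U\otimes A)$.
\end{thm}

\begin{proof}
Put $L=\Lambda^w(V\otimes U)$ and $C=Q\otimes\Lambda^{pw}(V\otimes U\otimes A)$. For each residue class of $d$ modulo $p$, consider the bounded complex
$$\cdots\longrightarrow C_d\xrightarrow{\ X\ }C_{d+1}\xrightarrow{X^{p-1}}C_{d+p}\xrightarrow{\ X\ }C_{d+p+1}\longrightarrow\cdots .$$
Its terms are acyclic for $\Hom_G(\Delta(\lambda),-)$. By Lemma~\ref{lem:troesch} it is exact, except that it has cohomology $Q\otimes L^{(1)}$ at $C_{d_0}$ if this term occurs. So applying $\Hom_G(\Delta(\lambda),-)$ gives either an exact complex or one computing $\cE^\bullet(L)$. Taking $d=d_0$ and $d=d_0-1$, we find for $F(U\otimes A)$ that
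\begin{gather*}
H^{d_0+pi}\cong\cE^{2i}(L)\cong K^{d_0+pi},\\
H^{d_0+pi+p-1}\cong\cE^{2i+1}(L)\cong K^{d_0+pi+1},
\end{gather*}
and that all other groups vanish. Since $L$ is a sum of modules $\Lambda^\bfm V$, Theorem~\ref{thm:ext} shows that $\cE^j(L)=0$ unless $j=\ell+2s$ with $s\ge0$. If $\ell=2i$, take $d_1=e_1=d_0+pi$. If $\ell=2i+1$, take $d_1=d_0+pi+p-1$ and $e_1=d_0+pi+1$.
\end{proof}

\section{The computation of $c_{\Sigma_n}(S^\lambda)$ via schedules}\label{sec:computation}

We first reduce the computation to an inequality for schedules. A \emph{wait} in a schedule is a pair $(x,\tau)$ such that the bead $x$ does not move at time $\tau$ and has not yet reached $z(x)$. Let $\rho(x,\tau)\ge1$ be the number of steps that $x$ still has to make. The \emph{delay} of the schedule is
$$h=\sum_{\text{waits}}\rho(x,\tau).$$
Each wait postpones every later step of its bead by one unit of time. Hence a schedule of type $\bfm$ and delay $h$ satisfies
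\begin{equation}\label{eq:delay}
\sum_\tau\tau m_\tau=h_0+h,\qquad\text{where }h_0=\sum_x\binom{w(x)}{2}.
\end{equation}
There is exactly one schedule of delay zero, the \emph{prompt schedule}, in which each bead $x$ moves at the times $0,\dots,w(x)-1$. No collisions occur in it, because the weights weakly increase along each runner. It has no false crossings, because every stationary bead is already in its final position.

\begin{thm}\label{thm:reduction}
Suppose that every schedule, with $s$ false crossings and delay $h$, satisfies
\begin{equation}\label{eq:star}
ps\le(p-1)h .
\end{equation}
Then $c_E(S^\lambda)=w$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:inversion} it is enough to find, for generic $b$, an element of $\ker D_b$ that is not in $\im D_b^{p-1}$. We construct one such element universally and then specialize it.

\emph{Step 1: a universal cycle.} Let $T$ be an indeterminate and put $\cF=F(k[T]\otimes A)$. This space is bigraded by the degree in $t$ and the degree in $T$. It carries the commuting operators $X=t^{[1]}$ and $Z=(Tt)^{[p]}$, of bidegrees $(1,0)$ and $(p,p)$. Put $D=X+Z$, so that $D^p=0$.

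We have $\Lambda^w(V\otimes k[T])=\bigoplus_\bfm\Lambda^\bfm V$, where the factor $\Lambda^{m_\tau}V$ comes from $V\otimes T^\tau$. Under Theorem~\ref{thm:limit}, the summand $\Lambda^\bfm V$ contributes in $T$-degree $p\sum_\tau\tau m_\tau$. Suppose $K^e(\cF)$ is nonzero in $T$-degree $p(h_0+h)$. By Theorem~\ref{thm:ext} and \eqref{eq:delay}, there is a schedule with delay $h$ and $s$ false crossings such that $e=e_1+ps$. Since $e_1\le d_1$, the hypothesis \eqref{eq:star} gives
\begin{equation}\label{eq:range}
K^e(\cF)=0\ \text{ in $T$-degree }p(h_0+h),\quad\text{whenever }e>d_1+(p-1)h .
\end{equation}

Let $\bfm$ now be the type of the prompt schedule. By Theorem~\ref{thm:ext} there is a nonzero class in $\cE^\ell(\Lambda^\bfm V)\subseteq H^{d_1}(\cF)$. Represent it by $v_0\in\ker X$ of bidegree $(d_1,ph_0)$. We construct elements $v_h$ for $h\ge1$ such that
$$v_h\text{ has bidegree }\big(d_1+(p-1)h,\ p(h_0+h)\big)\quad\text{and}\quad Xv_h=-Zv_{h-1}.$$
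Given $v_0,\dots,v_{h-1}$, we have $Zv_{h-1}=D(v_0+\dots+v_{h-1})$, so $D^{p-1}Zv_{h-1}=0$. The component of lowest $T$-degree in this equation is $X^{p-1}Zv_{h-1}=0$. The element $Zv_{h-1}$ has bidegree $(d_1+(p-1)h+1,\ p(h_0+h))$. By \eqref{eq:range} it lies in $\im X$, so $v_h$ exists. The $t$-degrees in $\cF$ are bounded, so $v=\sum_hv_h$ is a finite sum. It satisfies $Dv=0$.

\emph{Step 2: specialization.} For $b\in k^w$, evaluation at the points $T=b_i$ is a map $k[T]\otimes A\to A^w$. It intertwines $t$ with $t$, and $Tt$ with $\sum_ib_it_i$. Apply $F$ and project onto $M$. This gives a map $\pi_b\colon\cF\to M$ that preserves the $t$-degree, commutes with $X$, and satisfies $\pi_bD=D_b\pi_b$. Therefore $D_b\,\pi_b(v)=0$.

By naturality in Theorem~\ref{thm:limit}, we have $H^{d_1}(M)\cong\cE^\ell(V^{\otimes w})$, and the map that $\pi_b$ induces on $\cE^\ell(\Lambda^\bfm V)$ comes from
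$$\Lambda^\bfm V\longrightarrow\Lambda^w(V\otimes k^w)\longrightarrow V^{\otimes w}.$$
This composite is $\sum_{\mathbf i}b_1^{i_1}\cdots b_w^{i_w}\,\iota_{\mathbf i}$. The sum is over the sequences $\mathbf i=(i_1,\dots,i_w)$ in which each $\tau$ occurs $m_\tau$ times. Up to a sign and a permutation of the tensor factors, $\iota_{\mathbf i}$ is the standard embedding $\Lambda^\bfm V\to V^{\otimes w}$. The Frobenius twist raises scalars to the $p$th power, so the class of $\pi_b(v_0)$ in $H^{d_1}(M)$ is
$$\sum_{\mathbf i}b_1^{pi_1}\cdots b_w^{pi_w}\ \cE^\ell(\iota_{\mathbf i})[v_0].$$
Each coefficient $\cE^\ell(\iota_{\mathbf i})[v_0]$ is nonzero by Lemma~\ref{lem:vanishing}. Hence $\pi_b(v_0)\notin X^{p-1}M$ for all $b$ in a nonempty open subset of $k^w$. Fix such a $b$.

\emph{Step 3: the cycle is not a boundary.} The component of lowest $t$-degree in $\pi_b(v)$ is $\pi_b(v_0)$, in degree $d_1$. Suppose that $\pi_b(v)=D_b^{p-1}u$ with $u\in M$. Choose $u$ so that the degree $e$ of its lowest nonzero component $u_e$ is as large as possible.

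The operator $D_b-X$ has degree $p$. So $D_b^{p-1}u$ has no component below degree $e+p-1$, and its component in that degree is $X^{p-1}u_e$. It follows that $e+p-1\le d_1$. Equality is excluded by Step 2. Therefore $X^{p-1}u_e=0$ and $e\le d_1-p<e_1$. Theorem~\ref{thm:limit} gives $K^e(M)=0$, so $u_e=Xu'$ with $u'$ of degree $e-1$. Then $u-D_bu'$ has the same image as $u$ under $D_b^{p-1}$, and all its components have degree greater than $e$. This contradicts the choice of $u$.
\end{proof}

\begin{rem}
Let $p=2$ and $\lambda=(2,2)$. Two adjacent beads each make one step. If the lower one goes first, then $s=h=1$ and \eqref{eq:star} fails. Indeed $c_E(S^{(2,2)})=1$. For $\lambda=(4,2)$ the upper bead has two steps to make, so the same false crossing costs a delay of at least $2$.
\end{rem}

We now verify \eqref{eq:star} in two situations. If $y$ falsely crosses $x$ at time $\tau$, then $x$ has not yet reached $z(x)$, so $(x,\tau)$ is a wait. Let $f(x,\tau)$ be the number of beads that falsely cross $x$ at time $\tau$. They lie on distinct runners, different from that of $x$. Thus
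$$s=\sum_{\text{waits}}f(x,\tau)\qquad\text{and}\qquad0\le f(x,\tau)\le p-1 .$$

\begin{thm}\label{thm:spaced}
Suppose that any two beads of positive weight are at distance at least $p$ in $\lambda$. Then $c_E(S^\lambda)=w$.
\end{thm}

\begin{proof}
It is enough to show that $pf\le(p-1)\rho$ at each wait $(x,\tau)$. We may assume $f\ge1$. The bead $x$ is at position $z(x)-p\rho$. The beads $y_1,\dots,y_f$ that falsely cross it can be numbered so that
$$z(x)-p\rho<z(y_1)<\dots<z(y_f)<z(x).$$
These beads and $x$ all have positive weight, so $z(x)-z(y_1)\ge pf$. Hence $\rho\ge f+1$. As $f\le p-1$, we get $pf\le(p-1)(f+1)\le(p-1)\rho$. Sum over all waits and apply Theorem~\ref{thm:reduction}.
\end{proof}

In characteristic two a much weaker hypothesis is enough.

\begin{thm}\label{thm:two}
Let $p=2$. Suppose that no two beads in adjacent positions of $\lambda$ have the same positive weight. Then $c_E(S^\lambda)=w$.
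\end{thm}

\begin{proof}
Fix a schedule, and call $2f-\rho$ the \emph{excess} of a wait. We must show that the total excess is at most zero. A wait has positive excess only if $f=\rho=1$, and then its excess is $1$. Call such a wait \emph{critical}. In a critical wait a bead $x$ stands at $z(x)-2$ while a bead $y$ makes its last step, to $z(y)=z(x)-1$. Call $(y,x)$ a \emph{critical pair}. Each critical pair arises from exactly one critical wait.

No bead lies in two critical pairs. Indeed, suppose $(y,x)$ and $(x,y')$ are both critical. Then $y$ arrives at $z(x)-1$ before the last step of $x$, and $y'$ stands at $z(x)-1$ during that step. This is impossible.

A wait with $f=0$ has excess at most $-1$. So it suffices to show that each critical pair contains a bead whose first wait has $f=0$. We use the following observation. If the first wait of a bead $x'$ occurs at time $\tau$, then $x'$ is at position $a(x')+2\tau$. A bead $y'$ that crosses it at that time starts its jump from $a(x')+2\tau-1$. Therefore
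\begin{equation}\label{eq:firstwait}
a(y')\ge a(x')-1 .
\end{equation}

Let $(y,x)$ be a critical pair. Both beads have positive weight, so $w(x)\ne w(y)$ by hypothesis. Note that $a(x)-a(y)=1-2(w(x)-w(y))$.

Suppose $w(x)<w(y)$, so that $a(y)\le a(x)-3$. A bead $y'$ that falsely crosses $x$ lies on the runner of $y$ and has $z(y')\le z(y)$. So $a(y')\le a(y)\le a(x)-3$. By \eqref{eq:firstwait}, the first wait of $x$ has $f=0$.

Suppose $w(x)>w(y)$, so that $a(x)\le a(y)-1$. Before the critical wait, $x$ has made $w(x)-1$ steps and $y$ has made only $w(y)-1$. Hence $y$ has waited. A bead $x'$ that falsely crosses $y$ lies on the runner of $x$ and has $z(x')<z(x)$. So $a(x')\le a(x)-2\le a(y)-3$. By \eqref{eq:firstwait}, the first wait of $y$ has $f=0$.

Thus \eqref{eq:star} holds, and Theorem~\ref{thm:reduction} applies.
\end{proof}

\section{The computation of $c_{\Sigma_n}(S^\lambda)$ via Young subgroups}\label{sec:young}

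For a sequence $U_\bullet$ of finite-dimensional spaces, let $\gamma(U_\bullet)$ be the least integer $c\ge0$ with $\dim U_d=O(d^{c-1})$. The group $E$ is a Sylow $p$-subgroup of the Young subgroup $\Sigma_p^w$. Hence
\begin{equation}\label{eq:young}
\gamma\big(\HH^\bullet(\Sigma_p^w,S^\lambda)\big)\le c_E(S^\lambda)\le w .
\end{equation}
We will show that equality holds when a component of the $p$-quotient is empty.

Put $q=2p-2$. The trivial $k\Sigma_p$-module is periodic, of period dividing $q$. So it has a resolution $k\to P^0\to P^1\to\cdots$ by finite-dimensional projective-injective modules, obtained by splicing copies of one exact sequence
$$0\to k\to P^0\to\dots\to P^{q-1}\to k\to0 .$$
Let $R^\bullet=P^\bullet\otimes_{k\Sigma_p}V^{\otimes p}$. For $m\ge1$, apply $-\otimes_{k\Sigma_p}V^{\otimes p}$ to the splice of $m$ copies of the sequence. The result is a complex of $G$-modules with good filtrations,
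$$C_m=\big(S^pV\to R^0\to\dots\to R^{qm-1}\to S^pV\big),$$
placed in degrees $-1,\dots,qm$. Here $S^pV$ is the symmetric power.

Every weight space of $V^{\otimes p}$ is projective over $\Sigma_p$, except for the weights of $V^{(1)}$, where it is trivial. So all composition factors of the cohomology of $C_m$ are isomorphic to $V^{(1)}$. On these weights the first differential vanishes, because $k$ is not a summand of $P^0$. Hence the cohomology in degree $-1$ is exactly $V^{(1)}$. Put
$$\sigma(m_1,\dots,m_w)=\dim\Ext_G^\bullet\big(\Delta(\lambda),Q\otimes C_{m_1}\otimes\dots\otimes C_{m_w}\big),$$
the total dimension over all degrees. This is a symmetric function of its arguments.

\begin{lem}\label{lem:additive}
If some component of the $p$-quotient of $\lambda$ is empty, then
$$\sigma(m_1,\dots,m_w)=m_1\cdots m_w\,\sigma(1,\dots,1).$$
\end{lem}

\begin{proof}
Let $\mathcal D$ be the bounded derived category of polynomial $G$-modules of degree $r+p$. We recall some standard facts about these modules (see \cite{Donkin}); note that $N\ge r+p$. The module $Q\otimes S^pV$ is injective. The module $V^{\otimes(r+p)}$ is projective, and it represents the weight space of weight $(1^{r+p})$. There are $p$ partitions $\mu_1\lhd\dots\lhd\mu_p$ of $r+p$ with core $\kappa$, each obtained by advancing the top bead on one runner of $\kappa$. The decomposition matrix of a block of weight one is bidiagonal, and only $\mu_p$ fails to be $p$-restricted. So the corresponding indecomposable injective modules $I_1,\dots,I_p$ have the following form. We have $I_p=\nabla(\mu_p)$. For $i<p$, the module $I_i$ is a summand of $V^{\otimes(r+p)}$, and there is an exact sequence
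\begin{equation}\label{eq:weightone}
0\to\nabla(\mu_i)\to I_i\to\nabla(\mu_{i+1})\to0 .
\end{equation}

Put $Y=C_{m_2}\otimes\dots\otimes C_{m_w}$, and consider the cohomological functor
$$\Theta=\Ext_G^\bullet(\Delta(\lambda),-\otimes Y)$$
on $\mathcal D$. The cohomology of $Y$ is filtered by copies of $(V^{(1)})^{\otimes(w-1)}$. By Lemma~\ref{lem:pieri}, $\Theta(\nabla(\mu))=0$ unless $\lambda$ can be reached from $\mu$ by advancing beads. Thus $\Theta$ kills every indecomposable injective module other than $I_1,\dots,I_p$. By hypothesis there is a runner on which every bead of $\lambda$ has weight zero. If $\mu_j$ corresponds to this runner, then $\lambda$ cannot be reached from $\mu_j$, and so
\begin{equation}\label{eq:killed}
\Theta(\nabla(\mu_j))=0 .
\end{equation}

We claim that $\Theta$ kills every morphism in $\mathcal D$ from a shift of an injective module $I$ to $Q\otimes C_m$. We may assume $I=I_i$ for some $i$. The cohomology of $Q\otimes C_m$ has no weight $(1^{r+p})$. So for $i<p$ there are no nonzero morphisms from any shift of $I_i$ to $Q\otimes C_m$. For $i=p$, compose connecting morphisms of \eqref{eq:weightone} to obtain
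$$\theta\colon I_p=\nabla(\mu_p)\longrightarrow\nabla(\mu_j)[p-j].$$
The cone of $\theta$ is an iterated extension of shifts of the $I_i$ with $i<p$. Hence every morphism from a shift of $I_p$ to $Q\otimes C_m$ factors through the same shift of $\theta$. The claim now follows from \eqref{eq:killed}.

Let $\delta$ be the chain map
$$C_1[-qm-1]\longrightarrow S^pV[-qm]\longrightarrow C_m$$
that identifies the first term of $C_1$ with the last term of $C_m$. Its cone is homotopy equivalent to $C_{m+1}$. By the claim, $\Theta(Q\otimes\delta)=0$. The long exact sequence therefore gives
$$\sigma(m+1,m_2,\dots,m_w)=\sigma(m,m_2,\dots,m_w)+\sigma(1,m_2,\dots,m_w).$$
The lemma follows by induction and symmetry.
\end{proof}

\begin{thm}\label{thm:empty}
If some component of the $p$-quotient of $\lambda$ is empty, then $\gamma(\HH^\bullet(\Sigma_p^w,S^\lambda))=c_E(S^\lambda)=w$.
\end{thm}

\begin{proof}
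The cohomology of $C_1^{\otimes w}$ is filtered by copies of $(V^{\otimes w})^{(1)}$, and it equals this module in its lowest degree $-w$. There is a schedule that moves one bead at a time, so $\cE^\bullet(V^{\otimes w})\ne0$ by Theorem~\ref{thm:ext}. The lowest nonzero group $\cE^j(V^{\otimes w})$ then gives a corner term of the hypercohomology spectral sequence, and this term survives. So $\sigma(1,\dots,1)\ge1$, and Lemma~\ref{lem:additive} gives
\begin{equation}\label{eq:lower}
\sigma(m,\dots,m)\ge m^w .
\end{equation}

Let $c=\gamma(\HH^\bullet(\Sigma_p^w,S^\lambda))$. By \eqref{eq:specht},
$$\cK:=\Hom_G\big(\Delta(\lambda),Q\otimes(R^\bullet)^{\otimes w}\big)\cong(P^\bullet)^{\otimes w}\otimes_{k\Sigma_p^w}S^\lambda .$$
On projective modules the norm map identifies coinvariants with invariants, so $\cK$ computes $\HH^\bullet(\Sigma_p^w,S^\lambda)$. It is the total complex of a multicomplex indexed by $\mathbb N^w$, whose terms have bounded dimension.

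Translation by $qm$ in the $i$th index is an injective chain map $\zeta_i$ of $\cK$. It remains injective modulo the images of $\zeta_1,\dots,\zeta_{i-1}$. The quotient $\cK_m$ of $\cK$ by the images of all the $\zeta_i$ consists of the terms with indices in $[0,qm-1]^w$. By the long exact sequence, factoring out one $\zeta_i$ at most doubles the total dimension of the cohomology in degrees at most $wqm$. Therefore
$$\dim\HH^\bullet(\cK_m)\le2^w\sum_{d\le wqm}\dim\HH^d(\Sigma_p^w,S^\lambda)=O(m^c).$$

The terms of $Q\otimes C_m^{\otimes w}$ have good filtrations. So $\sigma(m,\dots,m)$ is the total dimension of the cohomology of $\Hom_G(\Delta(\lambda),Q\otimes C_m^{\otimes w})$. This complex has $\cK_m$ as a subquotient, and its remaining terms have total dimension $O(m^{w-1})$. Thus $\sigma(m,\dots,m)=O(m^c)+O(m^{w-1})$. Comparison with \eqref{eq:lower} gives $c\ge w$, and \eqref{eq:young} completes the proof.
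\end{proof}

It remains to restate Theorems~\ref{thm:spaced}, \ref{thm:two} and \ref{thm:empty} in terms of partitions.

\begin{cor}\label{cor:main}
Let $\lambda$ be a partition of $n$ of $p$-weight $w$. Suppose that $\lambda$ or $\lambda'$ satisfies one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of the introduction. Then
$$c_{\Sigma_n}(S^\lambda)=c_E(S^\lambda)=w .$$
If moreover $S^\lambda$ is indecomposable, then it has a vertex containing $E$.
\end{cor}

\begin{proof}
Since $S^{\lambda'}\cong(S^\lambda)^*\otimes\operatorname{sgn}$ \cite[Theorem 8.15]{James}, we may assume that $\lambda$ itself satisfies the condition. By \eqref{eq:bounds} it is enough to show that $c_E(S^\lambda)=w$.

In case (a), a bead of positive weight belongs to a nonzero part, and the beads of two consecutive parts are at distance $\lambda_i-\lambda_{i+1}+1\ge p$. So Theorem~\ref{thm:spaced} applies.

In case (b), let $x$ and $y$ be beads with $z(x)=z(y)+1$. They belong to equal parts $\lambda_i=\lambda_{i+1}$, and $w(x)+w(y)=\lambda_i$. The beads in positions at most $z(x)$ display the partition $(\lambda_i,\lambda_{i+1},\dots)$. Its $2$-core is empty if and only if $|a(x)-a(y)|=1$, that is, $w(x)-w(y)\in\{0,1\}$. So $w(x)=w(y)>0$ if and only if $\lambda_i$ is positive and even and this core is empty. Thus Theorem~\ref{thm:two} applies.

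Case (c) is Theorem~\ref{thm:empty}. Finally, suppose no vertex of $S^\lambda$ contains $E$. By Mackey's formula, the restriction of $S^\lambda$ to $E$ is then a summand of a sum of modules induced from proper subgroups. This forces $c_E(S^\lambda)<w$, a contradiction.
\end{proof}

\begin{cor}\label{cor:families}
The complexity of $S^\lambda$ equals the $p$-weight of $\lambda$ in each of the following cases.
\begin{itemize}
\item[(i)] $p=2$, and $\lambda$ is $2$-regular or, more generally, has no repeated positive even part.
\item[(ii)] $\lambda$ has fewer than $p$ parts.
\item[(iii)] $\lambda$ has empty $p$-core and its diagram does not contain that of $(p^p)$.
\end{itemize}
Moreover, for fixed $p$ and $l$, the proportion of partitions of $n$ with at most $l$ parts for which equality holds tends to $1$ as $n\to\infty$.
\end{cor}

\begin{proof}
Case (i) falls under (b). In case (ii), fewer than $p$ beads have positive weight, so (c) holds. In case (iii) the beads of $\kappa$ occupy the positions $0,\dots,N-1$. If (c) failed, every runner would carry a bead of $\lambda$ in a position at least $N$, and this would give $\lambda_p\ge p$.

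For the last statement, let $\mathsf p(n)$ be the number of partitions of $n$ with at most $l$ parts. Adding $(p-1)(l-1,l-2,\dots,0)$ to such a partition produces one that satisfies (a). So at least $\mathsf p\big(n-(p-1)\binom l2\big)$ of the partitions of $n$ with at most $l$ parts satisfy (a). Since $\mathsf p(n)$ is asymptotic to a constant times $n^{l-1}$, the proportion tends to $1$.
\end{proof}

\begin{rem}\label{rem:open}
The beads of positive weight of a hook partition lie on at most two runners. So hooks satisfy (c) for odd $p$, and they satisfy (b) for $p=2$. This recovers the theorem of \cite{LimHook}. On the other hand, our results do not cover every partition that is not $p\times p$. For example, they say nothing about $(4,4,2)$ when $p=2$, or about $(4,4,4)$ when $p=3$. The general case of the VIGRE conjecture remains open.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Alperin}
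J. L. Alperin, \emph{Periodicity in groups}, Illinois J. Math. \textbf{21} (1977), 776--783.

\bibitem{Benson}
D. J. Benson, \emph{Representations and cohomology II}, second edition, Cambridge University Press, 1998.

\bibitem{Carlson}
J. F. Carlson, \emph{The varieties and the cohomology ring of a module}, J. Algebra \textbf{85} (1983), 104--143.

\bibitem{Chalupnik}
M. Cha{\l}upnik, \emph{Extensions of Weyl and Schur functors}, Homology Homotopy Appl. \textbf{11} (2009), no.~2, 27--48.

\bibitem{CHN}
F. R. Cohen, D. J. Hemmer and D. K. Nakano, \emph{The Lie module and its complexity}, Bull. London Math. Soc. \textbf{48} (2016), 109--114.

\bibitem{DL}
S. Danz and K. J. Lim, \emph{Signed Young modules and simple Specht modules}, Adv. Math. \textbf{307} (2017), 369--416.

\bibitem{Donkin}
S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Series 253, Cambridge University Press, 1998.

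\bibitem{FP}
E. M. Friedlander and J. Pevtsova, \emph{Representation-theoretic support spaces for finite group schemes}, Amer. J. Math. \textbf{127} (2005), 379--420.

\bibitem{Hemmer}
D. J. Hemmer, \emph{The complexity of certain Specht modules for the symmetric group}, J. Algebraic Combin. \textbf{30} (2009), 421--427.

\bibitem{HemmerSurvey}
D. J. Hemmer, \emph{``Frobenius twists'' in the representation theory of the symmetric group}, arXiv:1204.1045.

\bibitem{HN}
D. J. Hemmer and D. K. Nakano, \emph{Support varieties for modules over symmetric groups}, J. Algebra \textbf{254} (2002), 422--440.

\bibitem{James}
G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{JK}
G. D. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{Jantzen}
J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

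\bibitem{LLT}
A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent varieties}, J. Math. Phys. \textbf{38} (1997), 1041--1068.

\bibitem{LimVar}
K. J. Lim, \emph{The varieties for some Specht modules}, J. Algebra \textbf{321} (2009), 2287--2301.

\bibitem{LimHook}
K. J. Lim, \emph{The complexity of the Specht modules corresponding to hook partitions}, Arch. Math. (Basel) \textbf{93} (2009), 11--22.

\bibitem{LimAb}
K. J. Lim, \emph{Specht modules with abelian vertices}, J. Algebraic Combin. \textbf{35} (2012), 157--171.

\bibitem{Touze}
A. Touz\'e, \emph{Troesch complexes and extensions of strict polynomial functors}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 53--99.

\bibitem{Troesch}
A. Troesch, \emph{Une r\'esolution injective des puissances sym\'etriques tordues}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 1587--1634.

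\end{thebibliography}

\end{document}
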